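\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}\newcommand{\fA}{\mathfrak A}
\newcommand{\Bur}{\mathbf B}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{The integral forms of the Lawrence representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F36; 20C10, 17B37}
\keywords{Braid groups, Lawrence representations, stable lattices}

\begin{document}

\begin{abstract}
Paoluzzi and Paris showed that the Lawrence--Krammer--Bigelow representation of the braid group $B_n$ and the twisted homology module containing it are different lattices in one vector space. We find all the reflexive lattices in this space that are stable under $B_n$. We do the same for the Lawrence representation on $m$ points, for every $n\ge3$ and $m\ge2$. The number of isomorphism classes is finite, and is an explicit product of powers of $2$ and $3$. In particular, the theorem of Paoluzzi and Paris extends to all $m$.
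\end{abstract}
\maketitle

\section{Introduction}

Let $R=\Z[x^{\pm1},y^{\pm1}]$, let $\K$ be its field of fractions, and put $q=-y$. Let $S=\bigoplus S_m$ be the graded $R$-algebra with generators $e_1,\dots,e_n$ and relations $e_je_i=qe_ie_j$ for $i<j$. The generator $\sigma_i$ of $B_n$ acts on a monomial $e^{\mathbf j}=e_1^{j_1}\cdots e_n^{j_n}$ by the replacement
\begin{equation}\label{action}
e_i^ae_{i+1}^b\longmapsto x^b\sum_{k=0}^a q^{b(a-k)}\binom ak_{\!q}\ \prod_{t=a-k}^{a-1}(1-xq^t)\ e_i^{b+k}e_{i+1}^{a-k}.
\end{equation}
Write $[j]=1+q+\dots+q^{j-1}$ and $\epsilon_j=[j](1-xq^{j-1})$. The $\sigma_i$ are self-adjoint for the symmetric form in which the monomials are orthogonal and
\[
\langle e^{\mathbf j},e^{\mathbf j}\rangle=\prod_i x^{(i-1)j_i}\epsilon_1\cdots\epsilon_{j_i}.
\]
They commute with left multiplication $\ell$ by $e_1+\dots+e_n$, and so with its adjoint $\partial$. Denoting dual lattices by $\vee$, set
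\[
L=\ker\partial\cap(S_m\otimes\K),\qquad V=L\cap S_m^\vee,\qquad H=L\cap S_m .
\]
We add the indices $n,m$ when necessary. The module $V$ is free of rank $\binom{n+m-2}{m}$. It is the \emph{Lawrence representation} \cite{Law} in the form given by Jackson and Kerler \cite{JK}. For $m=2$ it is the faithful representation of Bigelow \cite{Big1} and Krammer \cite{Kra}, called the LKB representation. We shall see that $H$ is the twisted homology $H_m(F_{n,m};\Gamma_\pi)$ of a configuration space. Two representations are \emph{equivalent} if they become isomorphic after twisting by an automorphism of $R$.

\begin{theorem}[Paoluzzi--Paris \cite{PP}]\label{PPthm}
The module $H_2(F_{n,2};\Gamma_\pi)$ contains an LKB representation of full rank. This sub-representation is proper if $n\ge3$, and it contains every sub-representation equivalent to it if $n\ge4$.
\end{theorem}

Call a non-zero, finitely generated, reflexive, $B_n$-stable $R$-submodule of $L$ an \emph{integral form}. Both $V$ and $H$ are integral forms, and so is every realisation of $L$ by matrices over $R$. Up to isomorphism, the integral forms are the non-zero reflexive sub-representations of $H$. Theorem \ref{PPthm} exhibits two of them.

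Bigelow \cite{Big2} described these two forms by means of surfaces. For general $m$, Jackson and Kerler \cite{JK} proved that $L$ is irreducible, Kohno \cite{Koh} identified it with the twisted homology for generic parameters, and Martel \cite{Mar} identified $V$ with a Borel--Moore homology module. Anghel and Palmer \cite{AP} constructed proper embeddings between other homological versions. The reducible specialisations were found by Levaillant and Wales \cite{LW} for $m=2$, under a semisimplicity assumption. The simple $B_3$-modules of dimension at most $5$ were classified by Tuba and Wenzl \cite{TW}. We know of no earlier classification of the integral forms, even for $m=2$. The analogous problem for symmetric groups goes back to Craig and Plesken; see \cite{DH}.

We solve the classification problem for all $n$ and $m$. A \emph{prime} is an irreducible element of $R$, taken up to units, and $\Phi_d$ is the $d$-th cyclotomic polynomial.

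\begin{theorem}\label{main}
Let $n\ge3$ and $m\ge2$. An isomorphism class of integral forms amounts to the choice, independently for each prime $p$, of a homothety class of $B_n$-stable $R_{(p)}$-lattices in $L$. The number $t_p$ of choices at $p$ is as follows.
\begin{enumerate}
\item If $p=\Phi_d(q)$ with $d\ge2$, then $t_p=2^{s-1}$, where $s$ is the number of integers $\kappa\ge0$ such that $0\le m-d\kappa\le(n-1)(d-1)$.
\item If $p=1-xq^r$ with $0\le r<m$, put $a=\lfloor\frac{nr+1-m}{r+1}\rfloor$ and $b=\min(n,\lfloor\frac m{r+1}\rfloor)$. Then
\[
t_p=\begin{cases}
2^b&\text{if }2m\le nr,\\
2^{b-1}&\text{if }2m=nr+1,\\
2^{b-a+1}3^{a-1}&\text{if }2m\ge nr+2\text{ and }a\ge1,\\
2^{b-1}&\text{if }2m\ge nr+2\text{ and }a=0,\\
2^{b-2}&\text{if }2m\ge nr+2\text{ and }a<0.
\end{cases}
\]
\item There are the following exceptional cases.
\[
\begin{array}{l|l|c}
p&(n,m)&t_p\\ \hline
\Phi_6(xq)&(3,3),\ (3,4),\ (4,3),\ (4,4),\ (5,4)&3\\
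\Phi_6(xq)&(6,4)&4\\
\Phi_6(xq^2)&(3,4)&3\\
1+x^2q^{m-1}&n=3,\ m\ge4\text{ even}&3\\
1+x^2q^{m-1}&n=4,\ m\ge4\text{ even}&4
\end{array}
\]
\item In all other cases, $t_p=2$ if $p$ divides $\prod_{j=m-1}^{2m-2}(1-x^nq^j)$, and $t_p=1$ if not.
\end{enumerate}
\end{theorem}

For example, the LKB representation has exactly $8$ integral forms up to isomorphism if $n=3$, exactly $16$ if $n\ge5$ is odd, and exactly $32$ if $n$ is even. The lattices themselves are described in Propositions \ref{cyclo}, \ref{ladder} and \ref{others}. We do not decide which forms are free over $R$. Locating $V$ and $H$ among the forms extends Theorem \ref{PPthm} to all $m$.

\begin{theorem}\label{second}
Let $n\ge3$, $m\ge2$ and
\[
\delta=[1][2]\cdots[m]\prod_{r=0}^{m-1}(1-xq^r)^{\min(n,\lfloor m/(r+1)\rfloor)}.
\]
\begin{enumerate}
\item $\delta V$ is a sub-representation of full rank of $H\cong H_m(F_{n,m};\Gamma_\pi)$.
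\item $H$ is not isomorphic to $V$.
\item Every sub-representation of $H$ isomorphic to $V$ lies in $\delta V$. If $(n,m)\ne(3,2)$, so does every sub-representation equivalent to $V$.
\end{enumerate}
\end{theorem}

We handle lattices by the method of Plesken \cite{Ple}. The use of Casimir operators and Gelfand--Tsetlin bases to prove irreducibility follows Millson and Toledano Laredo \cite{MT} and Lacabanne, Tubbenhauer and Vaz \cite{LTV}.

It remains to define the homology module. Let $F_{n,m}$ be the space of $m$-element subsets of $\C\setminus\{1,\dots,n\}$. Let $\pi$ send a loop of one point around a puncture to $x$, and a half twist of two points to $y$. This defines a local system $\Gamma_\pi$ of rank one over $R$, and $B_n$ acts on its homology by monodromy. As in \cite{PP}, half twists are oriented so that $-x$ is an eigenvalue of $\sigma_1$.

\section{Casimir operators and lattices}

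A direct computation gives
\[
\ell e^{\mathbf j}=\sum_i q^{j_1+\dots+j_{i-1}}e^{\mathbf j+\mathbf 1_i},\qquad
\partial e^{\mathbf j}=\sum_i x^{i-1}q^{j_1+\dots+j_{i-1}}\epsilon_{j_i}e^{\mathbf j-\mathbf 1_i},
\]
and hence, for $f\in S_a$,
\begin{equation}\label{comm}
\partial\ell^sf=q^s\ell^s\partial f+[s](1-x^nq^{2a+s-1})\ell^{s-1}f .
\end{equation}
So $S_m\otimes\K$ is the orthogonal sum of the spaces $\ell^{m-a}L_{n,a}$, and we call $a$ the \emph{level}. The map $\ell$ is injective with free cokernel. Therefore $\partial\colon S_m^\vee\to S_{m-1}^\vee$ is onto, and
\[
Q:=V^\vee\cong S_m/\ell S_{m-1}
\]
is the orthogonal projection of $S_m$ to $L$.

Let $K\subset\{1,\dots,n\}$ be an interval. Applying the same formulae to the variables indexed by $K$ defines $\ell_K$, $\partial_K$ and the level of $K$. On monomials of degree $d$ in these variables, put
\[
C_K=q^{-d}+x^{|K|}q^{d-1}-(1-q)q^{-d}\ell_K\partial_K .
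\]
This is the \emph{Casimir operator}. At level $a$ it acts by $q^{-a}+x^{|K|}q^{a-1}$. We also use the standard eigenvalues of the twists at level $a$. The full twist $\theta_K$ acts by $x^{|K|a}q^{a(a-1)}$ and, for $K=\{i,i+1\}$, the generator $\sigma_i$ acts by
\[
\lambda_a=(-x)^aq^{a(a-1)/2}.
\]

Let $K_1,K_2,K_3$ be consecutive intervals. Let $f_i$ be an element of degree $a_i$ in the variables of $K_i$ with $\partial_{K_i}f_i=0$, and put $x_i=x^{|K_i|}q^{2a_i}$. Consider the span of the products $\ell_{K_1}^if_1\cdot\ell_{K_2}^jf_2\cdot\ell_{K_3}^kf_3$ with $i+j+k=T$, modulo the image of $\ell_{K_1\cup K_2\cup K_3}$. It has a basis $u_0,\dots,u_T$, where $u_a$ has $(i,j,k)=(a,0,T-a)$. Let $C$ and $C'$ be the Casimir operators of $K_1\cup K_2$ and $K_2\cup K_3$. After rescaling operators and basis vectors by monomials, the formulae above give
\[
Cu_a=c_au_a+\xi_au_{a-1},\qquad C'u_a=c'_{T-a}u_a+\eta_{a+1}u_{a+1},
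\]
where $c_a=q^{-a}+x_1x_2q^{a-1}$, $c'_a=q^{-a}+x_2x_3q^{a-1}$, and
\[
\xi_a=q^{-1}(1-q^a)(1-x_1q^{a-1}),\qquad \eta_a=x_2q^{-T}(1-q^{T-a+1})(1-x_3q^{T-a}).
\]
This is the split form of a Leonard pair of $q$-Racah type \cite{Ter}. The next lemma is therefore the recurrence of the $q$-Racah polynomials \cite[\S14.2]{KLS} with parameters $(x_1/q,\,x_2/q,\,q^{-T-1},\,x_1x_3q^{T-1})$.

\begin{lemma}\label{racah}
Let $w_a\in u_a+\sum_{i<a}\K u_i$ be the eigenvectors of $C$. Then $C'w_a=\eta_{a+1}w_{a+1}+\rho_aw_a+\gamma_aw_{a-1}$, where
\[
\rho_a=c'_{T-a}+\frac{\xi_a\eta_a}{c_a-c_{a-1}}-\frac{\xi_{a+1}\eta_{a+1}}{c_{a+1}-c_a}
\]
and, up to a sign and a monomial, $\gamma_a$ equals
\[
\frac{(1-q^a)(1-x_1q^{a-1})(1-x_2q^{a-1})(1-x_1x_2q^{a-2})(1-x_1x_2q^{T+a-1})(1-x_1x_2x_3q^{T+a-2})}
{(1-x_1x_2q^{2a-3})(1-x_1x_2q^{2a-2})^2(1-x_1x_2q^{2a-1})}.
\]
\end{lemma}

Now fix a prime $p$. Let $\cO=R_{(p)}$, let $\F$ be its residue field, and let $\cA$ be the image of $\cO B_n$ acting on $S_m\otimes\cO$. When working at $p$ we localise all modules without changing their names. A bar denotes reduction modulo $p$, and a \emph{lattice} is a $B_n$-stable $\cO$-lattice in $L$.

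\begin{lemma}\label{casimir}
Suppose that $q$ is not a root of unity in $\F$. Then the eigenvalues of $\theta_K$, or of $\sigma_i$ if $K=\{i,i+1\}$, are congruent at most in pairs of levels $\{a,b\}$, all with the same sum. One has $pC_K\in\cA$. If $x^{|K|}q^{a+b-1}=1$ in $\F$ for all these pairs, then $C_K$ is a polynomial over $\cO$ in that twist.
\end{lemma}

\begin{proof}
A congruence forces $(x^{|K|}q^{a+b-1})^{a-b}=1$ in $\F$, which determines $a+b$. The difference of two congruent eigenvalues has valuation one, because a binomial $1\pm x^iq^j$ is square-free. The rest is interpolation.
\end{proof}

The dual of a module is always taken with $\sigma_i$ acting by its transpose. Suppose that the reduction of a lattice $\Lambda_0$ has self-dual, pairwise non-isomorphic composition factors. Let $h_D(\Lambda)$ be the multiplicity of the factor $D$ in $\Lambda_0/\Lambda$, extended to all lattices by the rule $h(p\Lambda)=h(\Lambda)+1$. Write $D\to D'$ if every submodule of $\bar\Lambda_0$ having the factor $D$ also has the factor $D'$.

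\begin{lemma}[cf.\ \cite{Ple}]\label{plesken}\leavevmode
\begin{enumerate}
\item The map $h$ is injective, and turns sums and intersections into minima and maxima.
\item If $D\to D'$, then $0\le h_D(\Lambda)-h_{D'}(\Lambda)\le h_D(\Lambda_0^\vee)-h_{D'}(\Lambda_0^\vee)$.
\item Let $\mathcal S$ be a set of integer functions on a finite set, closed under minima, maxima and adding constants. Suppose that for all $D,D'$ some $h'\in\mathcal S$ satisfies $h'_D-h'_{D'}\ge h_D-h_{D'}$. Then $h\in\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Lambda/(\Lambda\cap\Lambda')$ and $\Lambda'/(\Lambda\cap\Lambda')$ had a common factor $D$, then $D\oplus D$ would be a quotient of the reduction of some lattice. This is impossible, since all reductions have the same factors. Both assertions follow.

(ii) Scale $\Lambda$ so that $h_D(\Lambda)=0$. By (i), the image of $\Lambda\cap\Lambda_0$ in $\bar\Lambda_0$ has exactly the factors at which $h(\Lambda)\le0$. This gives the first inequality. The second is the first one for $\Lambda^\vee$, because $h(\Lambda^\vee)=h(\Lambda_0^\vee)-h(\Lambda)$.

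(iii) Normalise each $h'$ by $h'_D=h_D$. Take the minimum over $D'$, and then the maximum over $D$.
\end{proof}

\section{Identifying the homology}

\begin{proposition}\label{homology}
The representation $H_m(F_{n,m};\Gamma_\pi)$ is isomorphic to $H$.
\end{proposition}

\begin{proof}
Let $R'=\Z[s^{\pm1},v^{\pm1}]$, with $x=s^{-2}$ and $q=v^2$. Let $P$ be the part of degree $m$ of the $n$-th tensor power of the Verma module of \cite{JK}. Multiply the basis of $\Hom(P,R')$ dual to the standard one by the units $s^{-\sum(i-1)j_i}q^{-\sum_{i<k}j_ij_k}$. Then the transposed $R$-matrix of \cite{JK} becomes \eqref{action}. This identifies $\Hom(P,R')$ with $S_m\otimes R'$, and the highest weight space of $P$ with $V\otimes R'$.

Let $\mathcal H$ be the $m$-th Borel--Moore homology, with coefficients in $\Gamma_\pi^\vee$, of the configuration space of the closed punctured disc, relative to the configurations containing a fixed boundary point. Martel \cite[Theorem 3]{Mar} proves that $\mathcal H\otimes R'\cong P$ as representations of $B_n$, with half twists suitably oriented. Write $F=F_{n,m}$. Restriction to the open disc gives an equivariant map
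\[
\mathcal H\to H_m^{BM}(F;\Gamma_\pi^\vee)=H^m(F;\Gamma_\pi^\vee).
\]

We claim that this map is onto. Join the boundary point to the punctures by arcs with disjoint interiors. The configurations lying on these arcs form a closed union of open $m$-cells, and the classes of these cells come from $\mathcal H$. The configurations with exactly $i\ge1$ points off the arcs form a disjoint union of products of an open $(m-i)$-cell with the configuration space of $i$ points in a plane. The latter is a $2i$-manifold of homotopy dimension $i-1$. So these strata have no twisted Borel--Moore homology in degrees at most $m$, and the claim follows.

The space $F$ is homotopy equivalent to a finite complex of dimension $m$. Hence $H_m(F;\Gamma_\pi)=\Hom_R(H^m(F;\Gamma_\pi^\vee),R)$, and $H_m(F;\Gamma_\pi)\otimes R'$ is a saturated sub-representation of $S_m\otimes R'$. Over the field of fractions it is irreducible of dimension $\binom{n+m-2}m$, by \cite{Koh,JK}. The $L_{n,a}$ are irreducible of distinct dimensions, so it equals $H\otimes R'$.

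Finally, $\Hom_{RB_n}(H_m(F;\Gamma_\pi),H)$ is reflexive. It has rank one, because $L$ is irreducible and $\lambda_m$ is a simple eigenvalue of $\sigma_1$. So it is free. A generator becomes an isomorphism over the faithfully flat extension $R'$, and is therefore an isomorphism.
\end{proof}

\section{Computing the lattices at roots of unity}

Let $p=\Phi_d(q)$ with $d\ge1$. The twists $\theta_{[1,i]}$ decompose $L$ into lines $L_{\mathbf k}$. Here $\mathbf k=(k_2,\dots,k_n)$ has non-negative entries with sum $m$, and $k_2+\dots+k_i$ is the level of $[1,i]$. Since $x$ is transcendental in $\F$, distinct levels give incongruent eigenvalues. So every $\cO$-valued function of the level of an interval lies in $\cA$. In particular every lattice has the form $\bigoplus p^{h_{\mathbf k}}(V\cap L_{\mathbf k})$. Put $\kappa(\mathbf k)=\sum\lfloor k_i/d\rfloor$. Its values are the integers $\kappa$ of Theorem \ref{main}(i).

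\begin{proposition}\label{cyclo}
If $d=1$, all lattices are homothetic and $H=V$. If $d\ge2$, then $h(H)$ is a strictly monotone function of $\kappa$ with the same set of values as $\kappa$. The lattices are then given by the functions $h$ of $\kappa$ each of whose increments is either zero or the corresponding increment of $h(H)$.
\end{proposition}

\begin{proof}
Suppose that the product of the $(\mathbf k,\mathbf k')$ and $(\mathbf k',\mathbf k)$ entries of an element of $\cA$ has valuation $t$. Then $h_{\mathbf k}-h_{\mathbf k'}$ varies in an interval of length at most $t$.

Apply Lemma \ref{racah} to the intervals $[1,i-1]$, $\{i\}$, $\{i+1\}$, with $(k_i,k_{i+1})=(a,T-a)$. The valuation of $\eta_a\gamma_a$ is the number of multiples of $d$ among $a$ and $T-a+1$. Thus $h$ does not change when one unit moves between $k_i$ and $k_{i+1}$ without changing the integer parts $\lfloor k_j/d\rfloor$.

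Next, $p^{-1}\prod_{b=0}^{d-1}(C'-c'_b)$ has eigenvalues in $\cO$, so it lies in $\cA$. The product of its entries between $a$ and $a+d$ is $p^{-2}\prod_{t=a+1}^{a+d}\eta_t\gamma_t$, which is a unit. Thus $h$ does not change when $d$ units move either. These two kinds of move connect each fibre of $\kappa$, so $h$ is a function of $\kappa$. This settles the case $d=1$, in which the $\epsilon_j$ are units.

Let $d\ge2$. If $\kappa$ and $\kappa+1$ both occur, then the fibre of $\kappa$ contains a $\mathbf k$ with $k_2\equiv-1$ and $k_3\not\equiv0$ modulo $d$. Moving one unit from $k_3$ to $k_2$ raises $\kappa$ by one and has valuation one. So each increment of $h$ takes at most two consecutive values, one of which is $0$.

The full twist splits $S_m$ into the orthogonal sum of the $\ell^{m-a}H_{n,a}$, so $H=Q$ and $V=H^\vee$. By \eqref{comm}, $\ell^s$ multiplies the form on $H_{n,a}$ by an element of valuation $\lfloor s/d\rfloor$. Record an elementary divisor $p^i$ of the form in degree $j$ by $z^it^j$, and put $G=\sum_jz^{\lfloor j/d\rfloor}t^j$. The generating function for $S$ is $G^n$, so the one for $\bigoplus_aH_{n,a}$ is $G^{n-1}$. Hence $h(H)$ takes the same values as $\kappa$. Its increments are $0$ or $\pm1$, so it is strictly monotone. Lemma \ref{plesken}(iii), applied with $V$ and $H$, produces all the stated functions.
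\end{proof}

\section{Computing the lattices at integral weights}

Let $p=1-xq^r$ with $0\le r<m$, so that $\F=\mathbb Q(q)$. By Lemma \ref{casimir}, each $C_K$ is a polynomial over $\cO$ in the pure braid $\theta_K$. Up to normalisation, $\ell$ and $\partial$ are the generators of quantum $\mathfrak{sl}_2$. An element of degree $j$ in $l$ variables has weight $lr-2j$. Put
\[
\mu=nr-2m,\qquad \mu'=-\mu-2,\qquad \mu^+=\max(\mu,\mu').
\]
Let $M(\nu)$ be the Verma module and $W(\nu)$ the finite-dimensional simple module of highest weight $\nu$. Then $\bar S=M(r)^{\otimes n}$. The exponents greater than $r$ span the simple submodule $M=M(-r-2)$ of $M(r)$, and the quotient is $W=W(r)$.

For a module $N$ write $N[\mu]=N_\mu/\ell N_{\mu+2}$, so that $\bar Q=\bar S[\mu]$. Parity conditions on weights are always understood. Besides the Clebsch--Gordan rule we use two standard facts. If $\nu_1+\nu_2\le-2$, then $M(\nu_1)\otimes M(\nu_2)=\bigoplus_{a\ge0}M(\nu_1+\nu_2-2a)$. The space $(M(\alpha)\otimes W(\beta))[\mu]$ is a line if $|\mu-\alpha|\le\beta$, and is zero otherwise. The next two lemmas hold for any weight $\mu$ and any number of strands.

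\begin{lemma}\label{edge}
Let $N_1,N_2,N_3$ be modules of highest weights $\nu_1,\nu_2,\nu_3$, carried by consecutive intervals. Suppose that $N_1$ and $N_2$ are both finite-dimensional, or are Verma modules with $\nu_1+\nu_2\le-2$. Label the eigenlines of $C$ in $(N_1\otimes N_2\otimes N_3)[\mu]$ by highest weights of $N_1\otimes N_2$, and suppose that the labels $\nu$ and $\nu+2$ both occur.
\begin{enumerate}
\item If $N_3$ is simple, the entry of $C'$ from $\nu+2$ to $\nu$ is non-zero.
\item If $N_1$ and $N_2$ are simple, $\nu\ne\mu'+\nu_3$ and $\nu+2\ne\mu'-\nu_3$, the entry from $\nu$ to $\nu+2$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Specialise Lemma \ref{racah} at $x_i=q^{-\nu_i}$, with $\nu=\nu_1+\nu_2-2a$ and $\mu=\nu+\nu_3-2(T-a)$. Our space is spanned by the $u_i$, and by those with $i\le\nu_1$ in the finite-dimensional case. In this range $c_a$ and $c_{a-1}$ each occur once. So $w_a$ and $w_{a-1}$ specialise and span the two lines. The denominator of $\gamma_a$ is non-zero, since $\nu\ge0$ or $\nu\le-4$. The identities
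\[
(C-c_a)(C-c_{a+1})(C'w_a-\gamma_aw_{a-1})=0=(C-c_{a-1})(C-c_{a-2})(C'w_{a-1}-\eta_aw_a)
\]
therefore specialise too. They show that the two entries are $\eta_a$ and $\gamma_a$.

The first entry vanishes only if $T-a=\nu_3$. If $N_3$ is simple, this is incompatible with the label $\nu+2$. In $\gamma_a$, the first four factors are non-zero when $N_1$ and $N_2$ are simple, and the last two give the stated conditions.
\end{proof}

For $I\subset\{1,\dots,n\}$, let $N_I$ be the tensor product with $M$ in the positions of $I$ and $W$ elsewhere. By \eqref{action}, these subquotients of $\bar S$ are stable under pure braids and are permuted by $B_n$.

Let $I\ne\emptyset$, so that $\ell$ is injective and $\partial$ is surjective on $N_I$. If $\mu\le-2$, the adjoint of \eqref{comm} shows that $\partial^{-\mu-1}$ induces a surjection $N_I[\mu]\to N_I[\mu']$. Let $N_I^-$ be its kernel. If $\mu\ge-1$, put $N_I^-=0$. Let $N_I^+=N_I[\mu]/N_I^-$, and let $N_\emptyset^+=N_\emptyset[\mu]$.

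\begin{lemma}\label{pure}
Each $N_I^\pm$ is zero or absolutely simple under the pure braid group. If $N_I^+$ and $N_I^-$ are both non-zero, they are not isomorphic and their extension $N_I[\mu]$ does not split.
\end{lemma}

\begin{proof}
We first show that $X_\alpha=M^{\otimes l}[\alpha]$ and $Y_\beta=W^{\otimes l}[\beta]$ are zero or absolutely simple. This is clear for $l\le2$. For $l\ge3$, the restriction to the first $l-1$ strands is by induction a sum of absolutely simple modules. They are indexed by an interval of weights $\nu$ and separated by the Casimir operator. Apply Lemma \ref{edge}, taking for $N_1$ a summand of the first $l-2$ factors of highest weight $-(l-2)(r+2)$, respectively $\min(\nu+r,(l-2)r)$. The conditions in (ii) follow from $\alpha+r+2\le\nu\le-4$, respectively $\nu\ge|\beta-r|$. So $\nu$ and $\nu+2$ are joined in both directions, as required.

Now let $I=\{1,\dots,k\}$ with $1\le k<n$. Under the pure braid groups of $I$ and of its complement,
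\[
N_I[\mu]=\bigoplus_{\alpha-\beta\le\mu\le\alpha+\beta}X_\alpha\otimes Y_\beta ,
\]
with non-isomorphic absolutely simple summands. The submodule $N_I^-$ is the part where $\alpha+\beta<\mu'$. Apply Lemma \ref{edge} with $N_3=W(\beta)$ to change $\alpha$. To change $\beta$, exchange the two blocks and take $N_3=M(\alpha)$. In both cases choose $N_1$ as above. The first condition in (ii) follows from $\alpha\le-2$ and $|\mu-\alpha|\le\beta$. So two pairs that differ by $2$ in one coordinate are always joined downwards. They are joined upwards unless $\alpha+\beta$ passes from $\mu'-2$ to $\mu'$.

It remains to check connectivity. The set of all pairs is connected: raise $\beta$ to its maximum and then move $\alpha$. The pairs of $N_I^+$ are connected: raise both coordinates. The pairs of $N_I^-$ form an interval if $k=1$. If $k\ge2$ and $\mu\le-3$, lower $\alpha$ until $\alpha+\beta=\mu$; consecutive pairs on this line are joined through the line $\alpha+\beta=\mu+2<\mu'$.

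This leaves $N_I^-$ for $\mu=-2$. Write $N_I=M\otimes N'$, and let $v$ be the highest weight vector of $M$. The map $f\mapsto v\otimes f$ identifies $N'_{\nu+r+2}$ with $N_I[\nu]$ for every $\nu$, compatibly with $\partial$ up to a scalar. By \eqref{comm}, $\partial\ell$ is invertible on $N'_{r+2}$. Hence
\begin{equation}\label{minus2}
\ker\bigl(\partial\colon(M\otimes N')[-2]\to(M\otimes N')[0]\bigr)\cong\ker(\partial|N'_r)\cong N'[r].
\end{equation}
The last module, on $n-1$ strands, has already been treated.
\end{proof}

Let $Z$ be the kernel of $\ell$ on $(N_\emptyset)_{\mu+2}$. It is isomorphic to $N_\emptyset[\mu']$, and is non-zero exactly when $0\le\mu'\le nr$. Let $\cF^k\subset\bar S$ be spanned by the monomials with at least $k$ exponents greater than $r$. The snake lemma gives an exact sequence
\[
0\to Z\to\cF^1[\mu]\to\bar Q\to N_\emptyset[\mu]\to0,
\]
and $\cF^1[\mu]$ is filtered with quotients $\bigoplus_{|I|=k}N_I[\mu]$, $k\ge1$. Put $D_k^\pm=\bigoplus_{|I|=k}N_I^\pm$, except that $D_1^-$ is the quotient of this sum by the image of $Z$. The next proof shows that this makes sense.

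\begin{lemma}\label{factors}
The composition factors of $\bar Q$ are self-dual and pairwise non-isomorphic. They are:
\begin{itemize}
\item $D_0^+$, if $\mu\ge0$;
\item $D_k^+$, for $k\ge1$ with $2k(r+1)\le nr-\mu^+$;
\item $D_1^-$, if $0\le\mu'\le nr$;
\item $D_k^-$, for $2\le k\le\min(n,m/(r+1))$, if $\mu\le-2$.
\end{itemize}
None of them is isomorphic to $Z$.
\end{lemma}

\begin{proof}
The Casimir eigenvalue at highest weight $\nu$ determines $|\nu+1|$. For two strands of $N_I$, this number is at least $2r+3$ if both lie in $I$, and at most $2r+1$ otherwise. So a set $I$ with $|I|\ge2$ is determined by $N_I^\pm$.

For $|I|\le1$, use the Casimir operator of all strands but the $j$-th. If $j\notin I$, filtering by the exponent in position $j$ shows that $|\nu+1|\le\mu^++r+1$ on $N_I[\mu]$ and on $N_I[\mu']$. On $N_{\{j\}}^+$, however, $\nu\ge\mu^++r+2$. So $Z$ and the non-zero $N_I^+$ with $|I|\le1$ are pairwise non-isomorphic; note that $Z$ and $N_\emptyset^+$ are never both non-zero.

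The connecting map $Z\to N_{\{j\}}[\mu]$ is injective, because $\ell$ is injective on a tensor product with a factor $M(r)$. If $Z\ne0$, its image must therefore be $N_{\{j\}}^-$. If $Z=0$, then $N_{\{j\}}^-=0$ by the description in terms of pairs. Thus $D_1^-$ is the tensor product of $Z$ with the standard $(n-1)$-dimensional representation of the symmetric group. It is simple when non-zero, and is then larger than $Z$.

Every other non-zero $D_k^\pm$ is simple, since its summands are non-isomorphic and are permuted transitively. The ranges of $k$ are read from the pairs $(\alpha,\beta)$. Finally, $p^{-k}\langle\,,\rangle$ is non-degenerate on $\cF^k/\cF^{k+1}$. In the Grothendieck group each factor is an integral combination of homogeneous components of these self-dual modules, so it is self-dual.
\end{proof}

\begin{lemma}\label{arrows}
For $\Lambda_0=Q$ one has $D_k^+\to D_k^-$, $D_k^+\to D_{k+1}^+$ and $D_k^-\to D_{k+1}^-$ whenever both ends are non-zero.
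\end{lemma}

\begin{proof}
By Lemma \ref{pure}, no proper submodule of $\bigoplus_{|I|=k}N_I[\mu]$ maps onto $D_k^+$. This gives the first arrow.

For the others, put $E=N^\pm_{[1,k]}$, $E'=N^\pm_{[1,k+1]}$ and
\[
N=M^{\otimes k}\otimes M(r)\otimes W^{\otimes(n-k-1)}.
\]
Under pure braids, $N[\mu]$ is a quotient of $\bar Q$ if $k=0$, and a subquotient of $\cF^1[\mu]$ if $k\ge1$. Each of $E$ and $E'$ occurs in only one factor of $\bar Q$, and $E'\not\cong Z$. So it suffices to show that a submodule of $N[\mu]$ having the factor $E$ has the factor $E'$. The weights used below separate the factors of $N[\mu]$, so one non-zero entry from $E$ to $E'$ is enough.

\emph{The case $k=0$.} Here $\mu\ge0$. Move $M(r)$ to the last position, and let $\nu$ be the highest weight of the other strands. Then $E'$ is the part where $\nu\ge\mu+r+2$. Lemma \ref{edge}(ii) applies to $\nu=\mu+r$ and $\nu_3=r$.

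\emph{The case $k\ge2$.} Let $\nu$, $\alpha$ and $\beta$ be the highest weights of the first $k$, the first $k+1$, and the remaining strands. The submodule $N_{[1,k+1]}[\mu]$ is the part where $\nu\ge\alpha+r+2$, and the sign $\pm$ is decided by $\alpha+\beta$ as before. Fix a pair $(\alpha,\beta)$ of $E'$. Apply Lemma \ref{edge}(ii) to the first $k+1$ strands, with total weight $\alpha$, $\nu_1=-(k-1)(r+2)$, $\nu_3=r$ and $\nu=\alpha+r$. Its conditions hold because $\alpha\le-3(r+2)$.

\emph{The case $k=1$.} Now $N_{[1,2]}[\mu]$ is the part where $\alpha\le-2r-4$. The values $\alpha=-2r-2$ and $\alpha=-2r-4$ both occur with $\beta$ exactly when $\beta\ge\beta_0:=|\mu+2r+3|+1$. Lemma \ref{edge}(i) then joins the first to the second. Since $E$ and $E'$ are non-zero, $\beta_0\le(n-2)r$. We must choose $\beta$ so that both pairs have the required sign.

For the sign $+$, take $\beta=(n-2)r$. For the sign $-$ and $\mu\le-3$, take $\beta=r$ if $n=3$, and $\beta=\beta_0$ if $n\ge4$. Then $-2r-2+\beta$ equals $-r-2$, respectively $\max(\mu+2,\mu'-4r-2)$, and is less than $\mu'$. For the sign $-$ and $\mu=-2$, the isomorphism \eqref{minus2} with $N'=M(r)\otimes W^{\otimes(n-2)}$ reduces the claim to the case $k=0$ on $n-1$ strands.
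\end{proof}

\begin{proposition}\label{ladder}
The lattices correspond to the integer functions $h$ on the factors such that $h_D-h_{D'}\in\{0,1\}$ along each arrow of Lemma \ref{arrows}. The multiplicity of $D_k^\pm$ in $V/H$ is $k$.
\end{proposition}

\begin{proof}
Apply the snake lemma to $\partial$ acting on $S\subset S^\vee$. In the Grothendieck group,
\[
[V/H]+[S_{m-1}/\partial S_m]=[S_m^\vee/S_m]-[S_{m-1}^\vee/S_{m-1}]=\sum_I|I|\,\bigl[N_I[\mu]\bigr].
\]
Modulo $p$, the module $S_{m-1}/\partial S_m$ is the cokernel of $\partial$ on $N_\emptyset$, which is isomorphic to $Z$. So all its factors are isomorphic to $Z$, and the second assertion follows.

Let $\chi$ be the indicator function of the factors $D_k^+$. We claim that $h(H)=\chi$ up to a constant. If $Z=0$, then $\chi$ is constant. In this case the non-zero eigenvalues of $\ell\partial$ on $S_m$ are units by \eqref{comm}, so $Q=H$.

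If $Z\ne0$, exactly one of these eigenvalues is not a unit. It has valuation one, so $pQ\subset H$. The map $\partial^{-\mu-1}\colon\bar Q\to\bar S[\mu']$ kills the image of $H$, and its image has all the factors $D_k^+$ of $\bar Q$. So these occur in $Q/H$. On the other hand $Q/H\cong\partial S_m/\partial\ell S_{m-1}$ is a subquotient of $S_{m-1}$. The eigenvalue of the full twist then forces its factors to be factors of $\bar S[\mu']$. These are $Z$ and the $D_k^+$, which proves the claim.

Up to constants, the lattices $Q$, $H$, $V$, $H^\vee$ thus have the functions $0$, $\chi$, $\chi-k$, $-k$. Since $V=Q^\vee$, Lemma \ref{plesken}(ii) shows that the stated condition is necessary.

Conversely, let $h$ satisfy it, and let $D,D'$ have indices $k,k'$. The arrows form a chain, or a ladder whose row of factors $D_k^-$ may be the longer one. Following a shortest path gives
\[
h_D-h_{D'}\le\max(k'-k,0)+\max(\chi_D-\chi_{D'},0).
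\]
One of the four lattices attains this bound, so Lemma \ref{plesken}(iii) applies.
\end{proof}

\section{Computing the lattices at the remaining primes}

Let $p$ be any other prime. Then $q$ is not a root of unity in $\F$ and $\epsilon_1,\dots,\epsilon_m$ are units. So $H=V$, and $\bar V$ is the kernel of $\partial$ on $\bar S_m$. In this section ``simple'' means absolutely simple.

There is at most one $m'$ with $0\le m'<m$ and $p\mid1-x^nq^{m+m'-1}$. If it exists we call $p$ \emph{resonant}. The radical of the form on $\bar V$ is $\Rad=\bar V\cap\ell\bar S_{m-1}$. Write an element of it as $\ell^sf$ with $s$ maximal and apply \eqref{comm}. This gives $\Rad=\ell^{m-m'}\bar V_{n,m'}$ if $p$ is resonant, and $\Rad=0$ otherwise. The eigenvalues of $\ell\partial$ show that $pV^\vee\subset V$, so $V^\vee/V$ is dual to $\Rad$. Let $u$ generate $V_{2,m}$.

\begin{lemma}\label{generate}\leavevmode
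\begin{enumerate}
\item $\bar V_{n,m}=\F[C_{\{n-1,n\}}]\,\bar V_{n-1,m}$.
\item The algebra generated on $\bar V$ by $B_n$ and $C_{\{1,2\}}$ contains the operator $\langle\,\cdot\,,u\rangle u$, and $u$ generates $\bar V$ under this algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f\in\bar V_{n,m}$ has degree $b$ in $e_n$, its leading coefficient $f_b$ lies in $\bar V_{n-1,m-b}$. Then $C_{\{n-1,n\}}f$ has degree at most $b+1$, and its coefficient of $e_n^{b+1}$ is a non-zero multiple of $\partial_{\{n-1\}}f_b$. The map $\partial_{\{n-1\}}\colon\bar V_{n-1,a}\to\bar V_{n-1,a-1}$ has kernel $\bar V_{n-2,a}$, so it is onto by a count of dimensions. Hence every leading coefficient is reached.

(ii) The $C_{\{i,i+1\}}$ are conjugate, so $u$ generates by (i). Let $c_j$ be the eigenvalue of $C_{\{1,2\}}$ at level $j$. On $S_m$, the operator $\prod_{j<m}(C_{\{1,2\}}-c_j)$ is self-adjoint with image in $\K u$. So it is a multiple of $\langle\,\cdot\,,u\rangle u$. The multiple is a unit, because $C_{\{1,2\}}$ is tridiagonal on the monomials $e_1^ae_2^{m-a}$, with units off the diagonal.
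\end{proof}

Call $(n,m)$ \emph{regular} if (ii) holds for the algebra generated by $B_n$ alone. As in James's submodule theorem, a proper submodule of $\bar V$ is then orthogonal to every translate of $u$, and so lies in $\Rad$. The pair is regular if $\bar V$ is simple, or if $C_{\{1,2\}}\in\cA$. The latter holds under the condition
\begin{equation}\label{criterion}
\text{for some $n_0$ with $3\le n_0\le n$, all the $\bar V_{n_0,j}$ with $j\le m$ are simple.}
\end{equation}
Indeed, these modules have distinct dimensions. So $\cO B_{n_0}\to\prod_j\operatorname{End}(V_{n_0,j})$ is onto, by Burnside's theorem and Nakayama's lemma.

\begin{proposition}\label{regular}
Outside the cases of Theorem \ref{main}(iii), the pair $(n,m)$ is regular.
\end{proposition}

\begin{proof}
Call $s<t$ \emph{glued} if $\lambda_s=\lambda_t$ in $\F$. By Lemma \ref{casimir} we may assume that there is a glued pair, with sum $g$ say, and that $x^2q^{g-1}$ is a root of unity different from $1$ in $\F$. Embed $\F$ in $\C((\hbar))$ by
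\[
q=e^\hbar,\qquad x=\omega e^{-(g-1)\hbar/2},
\]
where $\omega$ is a root of unity with $\omega^2\ne1$. Let $N$ be the order of $\omega$, and $o\ge3$ the order of $-\omega$. The glued pairs are those with $s+t=g$ and $o\mid t-s$. We may assume $\omega^3\ne1$: otherwise $o=6$ and $g$ is even, so that $\omega$ may be replaced by $-\omega$.

At $\hbar=0$, formula \eqref{action} is an action by algebra automorphisms. So $V$ becomes $\Sym^m\Bur$, where $\Bur$ is the reduced Burau representation at $\omega$. On $\Bur$, the generator $\sigma_i$ is a complex reflection. Let $\pi_i$ be the projection on its root line and $J_i$ the induced derivation. The projectors on the levels of $\{i,i+1\}$ are defined over $\C[[\hbar]]$, by \eqref{comm}, and they reduce to the spectral projectors of $J_i$.

Let $\fA$ be the algebra generated by the operators $f(J_i)$, where $f$ is constant on glued pairs. It contains the image of $B_n$ and the operators $K_i=J_i(J_i-g)$. Each $f(J_i)$ is the limit of a polynomial in $\sigma_i$. So a submodule of $\bar V$ over the field of Puiseux series has as its limit an $\fA$-submodule of the same dimension. The length of $\bar V$ is therefore at most the length of $\Sym^m\Bur$ over $\fA$.

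If $\omega^n\ne1$, then $\Bur$ is irreducible and the $\pi_i$ generate the Lie algebra $\mathfrak{gl}(\Bur)$. Indeed, if $X$ lies in the Lie algebra they generate, then so does $\pi_iX(1-\pi_i)$, and hence $\pi_iX$. So this Lie algebra is an associative algebra, and Burnside's theorem applies. Consequently $\bar V$ is simple if $\omega^n\ne1$ and $J_1\in\fA$.

To obtain $J_1\in\fA$ we use the following remark. Suppose that $\fA$ contains the projector $P$ on a class of basis vectors, and the projector $P'$ on a single basis vector. Suppose also that some $K\in\fA$ joins this vector, in both directions, to one vector $z$ of the class and to no other. Then $PKP'KP$ is a non-zero multiple of the projector on $z$.

\emph{Step 1: three strands.} Let $z_0,\dots,z_m$ be the eigenvectors of $J_1$, and put $\tau=\operatorname{tr}(\pi_1\pi_2)=\omega/(1+\omega)^2\ne0,1$. Then $J_2$ is irreducible tridiagonal, with diagonal entries $\tau a+(1-\tau)(m-a)$. So $K_2$ joins $z_a$ to $z_{a\pm2}$ and to nothing farther away. It joins $z_a$ to $z_{a+1}$ unless
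\[
\tau(2a+1)+(1-\tau)(2m-2a-1)=g .
\]
Let $s<t$ be glued. Their neighbours are unglued, and so are the indices at distance two from them if $o\ne4$. We separate $z_s$ from $z_t$ as follows.
\begin{itemize}
\item If $o\ne4$ and $t-s\ge5$, use $z_{s+2}$.
\item If $o=4$, then $\tau=\frac12$, and $z_{s+1}$ works unless $m=g$.
\item If $o=3$ and $t=s+3$, then $\tau=\frac13$. Use $z_{s-2}$ or $z_{t+2}$ if one of them exists, and use $z_0$ if $(s,m)=(1,5)$.
\end{itemize}
So $\bar V_{3,m}$ is simple except possibly in three cases:
\[
\begin{array}{lll}
\text{(A)}&p=\Phi_6(xq),\quad g=3,\quad N=6,& m=3,4;\\
\text{(B)}&p=\Phi_6(xq^2),\quad g=5,\quad N=6,& m=4;\\
\text{(C)}&p=1+x^2q^{g-1},\quad g\ge4\text{ even},\quad N=4,& m=g.
\end{array}
\]
By \eqref{criterion}, only these primes remain. From now on the letters refer to the primes, with $m$ arbitrary, and in (C) we may assume $m\ge g$.

\emph{Step 2: more than $N$ strands.} For $n=N+1$, the twist $\theta_{[1,N]}$ acts on $\Bur$ as the non-trivial unipotent element $1+\ell_{[1,N]}\partial_{[1,N]}$. The Lie algebra of the Zariski closure of the image is stable under $\operatorname{Ad}\sigma_i$. It is then stable under $\operatorname{ad}\pi_i$, which has the same eigenspaces. So it is an ideal of $\mathfrak{gl}(\Bur)$, and it contains $\mathfrak{sl}(\Bur)$ (compare \cite{CT}). All symmetric powers of $\Bur$ are therefore irreducible, and \eqref{criterion} settles $n>N$.

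\emph{Step 3: four strands in (A) and (B).} For $n=3,4,5$ the image of $B_n$ on $\Bur$ is the finite group $B_n/\langle\!\langle\sigma_1^3\rangle\!\rangle$. These are the reflection groups $G_4$, $G_{25}$, $G_{32}$; see \cite{Cox}. For $G_{25}$, the three coordinate vectors and $(1,1,1)$ are roots. So $\fA$ contains the projectors on the classes of monomials that are glued coordinate by coordinate. It also contains the conjugate $K$ of $K_1$ belonging to $(1,1,1)$. This operator joins any two monomials that differ by moving two units, and none that are farther apart.

A class with several elements consists of permutations of an exponent $(s,s+3,j)$, where $s=0$ in (A) and $s=1$ in (B). To isolate $(s,s+3,j)$, use $(s,s+1,j+2)$ if $j\ne s,s+1$. If $s=1$ and $j=1,2$, use $(0,6,j-1)$. So $\bar V_{4,m}$ is simple, except in (A) for $m=3,4$. By \eqref{criterion} this finishes (B).

\emph{Step 4: large $m$.} Suppose that $m\ge5$ in (A), or $m>g$ in (C). Then $m$ is unglued, so the projector on $u$ lies in $\cA$. By Steps 1 and 3 it remains to show that $\bar V_{n-1,m}$ generates $\bar V_{n,m}$, for $n=N$ and, in (A), for $n=5$. Passing to the limit, this holds if the hyperplane $\Bur'\subset\Bur$ of the first $n-1$ strands has more than $m$ translates. For then no non-zero form of degree $m$ vanishes on all of them.

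For $n=N$, the hyperplane $\Bur'$ is complementary to an invariant vector. If its orbit were finite, averaging would give a non-zero invariant linear form. This is impossible, since the roots span $\Bur$.

For $n=5$, let $U$ be the submodule generated by $\bar V_{4,m}$. By Lemma \ref{generate}(i), it contains every unglued eigenspace of $\sigma_4$. So $\sigma_4$ acts on $\bar V/U$ by $\lambda_0=1$, and $B_5$ acts trivially. If $U\ne\bar V$, then $x^{5m}q^{m(m-1)}=1$, which forces $m=6$. But $\Bur'$ is one of the $40$ mirrors of $G_{32}$, so $U=\bar V$ in this case too.

\emph{Step 5: $m=3$ in (A).} The irreducible constituents of $\Sym^3\Bur$ have dimensions
\begin{equation}\label{cubics}
2+2\quad(n=3),\qquad 2+8\quad(n=4),\qquad 20\quad(n=5).
\end{equation}
Indeed, the faithful irreducible characters of $G_4=SL_2(3)$ have degree $2$. For $G_{25}$ one has the Hesse pencil and the eight non-trivial characters of the Heisenberg subgroup, which are permuted transitively. Finally $G_{32}=Sp_4(3)\times\Z/3$, and the faithful irreducible characters of $Sp_4(3)$ have degree $4$ or at least $20$ \cite{Atlas}. The constituent of dimension $8$ for $G_{25}$ rules out a sum of characters of degree $4$. So \eqref{criterion} holds for $m=3$ with $n_0=5$.

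The cases not covered by these steps are exactly those of Theorem \ref{main}(iii).
\end{proof}

\begin{proposition}\label{exceptional}
In the cases of Theorem \ref{main}(iii), the module $\bar V/\Rad$ is a direct sum $D\oplus D'$ of two non-isomorphic self-dual simple modules. If $n<N$, then $\Rad=0$. If $n=N$, then $\Rad$ is a third such module, and $D\to\Rad$ and $D'\to\Rad$ for $\Lambda_0=V$.
\end{proposition}

\begin{proof}
Let $n<N$. Then $\omega^n\ne1$, so $p$ is not resonant. It suffices to show that $\bar V$ is reducible over the algebraic closure of $\F$ and that $\Sym^m\Bur$ has length at most two over $\fA$. Indeed, in every case $\sigma_1$ has an eigenvalue of odd multiplicity, so its characteristic polynomials on the two factors differ. A simple submodule is then complementary to its orthogonal, and both are Galois stable.

\emph{Case (C).} Here $n=3$ and $x^2q^{m-1}=-1$. In Lemma \ref{racah}, with $x_i=x$ and $T=m$, one finds
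\[
c_a=c_a'=q^{-a}-q^{a-m}=-c_{m-a},\qquad
\frac{\xi_a\eta_a}{c_a-c_{a-1}}=\frac{(1-q^a)(1-q^{m-a+1})}{q^m(1-q)}.
\]
Hence $\rho_a=0$. Let $\iota_i$ act by $(-1)^{a-m/2}=\lambda_{m-a}/\lambda_a$ at level $a$ of $\{i,i+1\}$. Then $\iota_1$ anticommutes with $C'$, so it exchanges the levels $a$ and $m-a$ of $\{2,3\}$. Therefore $\iota_1\iota_2=\iota_2\iota_1$ and $\iota_1\sigma_2\iota_1=\sigma_2\iota_2$, and the same holds with the indices exchanged. So $B_3$ normalises the four-group $\langle\iota_1,\iota_2\rangle$ and permutes its non-trivial characters transitively. The fixed space is a proper submodule, and it is non-zero because $m\ge4$.

In the limit, the $\iota_i$ lie in $\fA$. Each of their joint eigenspaces has a basis of vectors $z_a\pm\iota_2z_a$, with $a\le m/2$ of fixed parity. On it $K_1$ has simple spectrum and $K_2$ is irreducible tridiagonal. So the length is two.

\emph{Cases (A) and (B): the length.} For $m=3$ use \eqref{cubics}. Let $m=4$ in (A). The algebra $\fA$ is closed under adjoints for an invariant positive Hermitian form, and it contains the projector on $u$. So $\fA u$ is simple. It contains the span $\Theta_n$ of the fourth powers of the roots.

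The dual of $\Sym^4\Bur/\Theta_n$ is the space of quartics vanishing on the roots. For $n=3$ there are four root lines, so this space is a line. For $n=4,5$, take the roots from \cite{Cox} and sort the monomials by their exponents modulo $3$. For $n=4$ one finds $t_1(t_2^3-t_3^3)$ and its two cyclic permutations. For $n=5$ one finds Maschke's five quartics \cite{Mas}: $t_1t_2t_3t_4$ and four of the form $t_i(\pm t_j^3\pm t_k^3\pm t_l^3)$.

Only the exponents $0,1,3$ occur in these quartics. So for $n=4,5$ the quotient is a module over the semisimple Hecke algebra with relation $(\sigma_i-1)(\sigma_i+\omega)=0$. The full twist acts by $\omega^{4n}$, and $1$ is an eigenvalue of $\sigma_i$. This identifies the quotients as the simple modules of shapes $(3,1)$ and $(3,2)$. So the length is at most two. In (B), argue as for $n=3$, with the four mirrors in place of the four root lines.

\emph{Cases (A) and (B): reducibility.} In a simple $B_3$-module of dimension at most $5$, the minimal and characteristic polynomials of $\sigma_1$ coincide \cite[\S2.2]{TW}. Here $\sigma_1$ is diagonalisable with a repeated eigenvalue, so this settles $n=3$.

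Now take (A), and work over $\C[[\hbar]]$. Let $Y\subset V_{3,4}$ be the saturated submodule given by the summand containing $u$. Its reduction is $\Theta_3$. Let $\mathcal D$ be the Hecke module of shape $(3,2)$ with eigenvalues $1$ and $-x$. The $B_3$-constituents of $\mathcal D/\hbar$ are the trivial module and the Burau module. Neither occurs in $\Theta_3$: it is generated by an eigenvector of $\sigma_1$ with eigenvalue $-\omega\ne1$, and the full twist of $B_3$ acts on it by $1$ rather than by $\omega^3=-1$. So every $B_5$-map $\phi\colon V_{5,4}/\hbar^j\to\mathcal D/\hbar^j$ kills $Y$, and hence $u$.

For $j=1$ we have found a surjective $\phi$. We show that any $\phi$ lifts from $j$ to $j+1$. The obstruction lies in $H^1(B_5,\mathcal E)$, where $\mathcal E=\Hom(V_{5,4},\mathcal D)/\hbar$. This group injects into $H^1(\langle\sigma_1\rangle,\mathcal E)$, because a cocycle vanishing on $\sigma_1$ factors through the finite group $G_{32}$. So it suffices to lift $\phi$ as a map of $\langle\sigma_1\rangle$-modules. Now $\sigma_1$ is diagonalisable over $\C[[\hbar]]$ on both modules. The only eigenvalues that are congruent but distinct are $\lambda_1$ and $\lambda_4$, and $\phi$ kills the eigenvector $u$ for $\lambda_4$. So the lift exists.

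Thus $V_{5,4}$ maps onto $\mathcal D$. The restriction of this map to $V_{4,4}$ kills $u$. It is non-zero, since Maschke's quartics do not all vanish on a mirror. So $\bar V_{5,4}$ and $\bar V_{4,4}$ are reducible. Finally, the restriction of $\mathcal D$ to $B_4$ has a simple factor of dimension $2$, which must be a factor of some $\bar V_{4,a}$ with $a\le4$. For $a\ne3$ the factors have dimensions $1$, $3$, $6$ or $12$. So $\bar V_{4,3}$ is reducible.

\emph{The case $n=N$.} Here $m'=m-1$, and $\Rad\cong\bar V_{n,m-1}$ is simple and self-dual by Proposition \ref{regular}. The non-degenerate subspace $\bar V_{n-1,m}=D\oplus D'$ maps isomorphically onto $\bar V/\Rad$, by a count of dimensions. We check that $\sigma_{n-1}$ preserves both summands of the quotient.

In (C), the pairs of levels of $\{1,2\}$ and $\{3,4\}$ on $V_{4,j}$ are the $(a,a')$ with $a+a'\le j$, each occurring once. So $a+a'=m$ on the quotient, and $\sigma_3=\sigma_1\iota_1$ there. In (A), both $\theta_{[1,6]}$ and $\theta_{[1,5]}$ are scalar on the quotient. So $\sigma_5(\sigma_4\cdots\sigma_1^2\cdots\sigma_4)\sigma_5$ is scalar, and $\sigma_5^2$ preserves the summands. No two eigenvalues of $\sigma_5$ are opposite, so $\sigma_5$ is a polynomial in $\sigma_5^2$.

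In both cases the eigenvalue of $\theta_{[1,n-1]}$ at level $m$ differs in $\F$ from those at all lower levels. This distinguishes $\Rad$ from $D$ and $D'$. It also shows that a submodule not containing $\Rad$ lies in $\bar V_{n-1,m}$, and so does not involve $e_n$. By \eqref{action}, $\sigma_i$ maps the polynomials not involving $e_i$ onto those not involving $e_{i+1}$. So such a submodule involves no variable and is zero.
\end{proof}

\begin{proposition}\label{others}
Take $\Lambda_0=V$. Outside the cases of Theorem \ref{main}(iii), every lattice is homothetic to $V$ or $V^\vee$, and these two classes differ exactly when $p$ is resonant. In the exceptional cases the lattices are given by $|h_D-h_{D'}|\le1$ if $n<N$, and by $h_D-h_{\Rad}\in\{0,1\}$ and $h_{D'}-h_{\Rad}\in\{0,1\}$ if $n=N$.
\end{proposition}

\begin{proof}
Suppose first that the case is not exceptional, so that $(n,m)$ is regular. If $p$ is not resonant, then $\bar V$ is simple and there is one class. Suppose that $p$ is resonant. Then $(n,m')$ is not resonant. It is not exceptional either: for the primes (A), (B), (C), resonance forces $N\mid n$, and for $n=N$ it gives $m'\le3$ in (A) and $m'<g$ in (C). So $\Rad$ and $\bar V/\Rad$ are simple. They are self-dual, and the operator $\langle\,\cdot\,,u\rangle u$ distinguishes them. Since $\bar V/\Rad\to\Rad$, Lemma \ref{plesken}(ii) gives exactly two classes.

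In an exceptional case with $n=N$, Lemma \ref{plesken}(ii) gives the stated bounds. The four non-zero submodules of $\bar V$ realise the four possibilities.

If $n<N$, the three non-zero submodules of $\bar V$ give three classes. Suppose that there is another class. By Lemma \ref{plesken}(i), and after exchanging $D$ and $D'$ if necessary, there is then a lattice $\Lambda$ with $(h_D,h_{D'})=(0,2)$. Since $pC_{\{1,2\}}\in\cA$,
\[
pC_{\{1,2\}}\Lambda\subset\Lambda\cap pV=p(\Lambda+pV).
\]
So $D$ is stable under $C_{\{1,2\}}$ as well as $B_n$. As $\Rad=0$, this contradicts Lemma \ref{generate}(ii).
\end{proof}

The two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Since $L$ is irreducible, an integral form has full rank. A reflexive $R$-lattice is the intersection of its localisations at the primes $p$. Every family of local lattices equal to $V_{(p)}$ for almost all $p$ arises in this way \cite[VII, \S4]{Bou}. Isomorphisms between forms are homotheties, and $R$ is factorial. As $t_p=1$ for almost all $p$, this gives the first assertion.

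Part (i) is Proposition \ref{cyclo}. Parts (iii) and (iv) are Proposition \ref{others}, together with the case $d=1$ of Proposition \ref{cyclo}.

For (ii), use Lemma \ref{factors} and Proposition \ref{ladder}. In the first, second, fourth and fifth cases the arrows form a chain, with $b$, $b-1$, $b-1$ and $b-2$ arrows respectively. In the third case they form a ladder with $a$ rungs, followed by $b-a$ further arrows. The first rung gives two choices, each square gives three, and each further arrow gives two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
\emph{Proof of (i).} By Propositions \ref{cyclo} and \ref{ladder}, the least $j$ with $p^jV_{(p)}\subset H_{(p)}$ is $\lfloor m/d\rfloor$ for $p=\Phi_d(q)$ with $d\ge2$. It is $\min(n,\lfloor m/(r+1)\rfloor)$ for $p=1-xq^r$ with $0\le r<m$, and it is zero for all other primes. So, for $c\in\K$, one has $cV\subset H$ exactly when $c\in\delta R$. The isomorphism with the homology is Proposition \ref{homology}.

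\emph{Proof of (ii).} At $p=\Phi_m(q)$ the function $\kappa$ takes the two values $0$ and $1$. By Proposition \ref{cyclo}, $H$ and $V$ are not homothetic.

\emph{Proof of (iii).} A sub-representation isomorphic to $V$ has the form $cV$, so it lies in $\delta V$. Suppose that a sub-representation is equivalent to $V$ through an automorphism $\psi$ of $R$. Then $\psi$ permutes the eigenvalues $\lambda_j$ of $\sigma_1$ and preserves their multiplicities. Only $\lambda_1$ and $\lambda_2$ are primitive in $R^\times/\{\pm1\}\cong\Z^2$. If $\psi$ fixes both, it is the identity. If it exchanges them, it sends $\lambda_3=(\lambda_2/\lambda_1)^3$ to its inverse, which forces $m=2$. The multiplicities of $\lambda_1$ and $\lambda_2$ are then $n-2$ and $1$, so $n=3$.
\end{proof}

\end{document}
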